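\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact entanglement entropy of the $Q>4$ quantum Potts chain at its first-order transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a first-order transition the entanglement entropy of a quantum chain stays finite, but it can be discontinuous. For the $Q$-state Potts chain the discontinuity has been known to first order in $1/Q$ and from numerical estimates. We determine the complete entanglement spectrum on both sides of the transition for every integer $Q\ge5$, and with it all R\'enyi entropies. For a subsystem with $b=1$ or $2$ contact points the jump is
$\Delta{\cal S}=(1-b/2)\ln Q+b\mu\prod_{n\ge1}\tanh^2 n\mu$, where $\sqrt Q=2\cosh\mu$.
For $b=2$ this expression vanishes at $Q=4$ with the essential singularity conjectured by Lajk\'o and Igl\'oi. For the half chain it tends to $\ln2$, contrary to their expectation. We build the coexisting ground states from $q$-vertex operators and prove that they are the limits of ground states of finite chains. No corner transfer matrix hypothesis is assumed.
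\end{abstract}

\maketitle

\section{Introduction}

The quantum correlations between a part ${\cal A}$ of a system in a pure state and the remainder are encoded in the spectrum of the reduced density matrix $\rho_{\cal A}$. They are usually measured by the von Neumann and R\'enyi entropies \cite{amico},
\be
{\cal S}=-\Tr\rho_{\cal A}\ln\rho_{\cal A},\qquad
{\cal S}_\alpha=\frac{\ln\Tr\rho_{\cal A}^\alpha}{1-\alpha}.
\ee
In a gapped chain ${\cal S}$ is bounded \cite{hastings}. Near a conformal critical point it grows as $(bc/6)\ln\xi$, where $b$ counts the contact points, $c$ is the central charge and $\xi$ the correlation length \cite{cc}.

Less is known about first-order transitions. Lajk\'o and Igl\'oi \cite{li} studied the quantum Potts chain with $Q>4$ and found that ${\cal S}$ jumps. They estimated the jump for $Q=6$ and $8$ by the density matrix renormalization group (DMRG), and for large $Q$ they derived
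\be
\Delta{\cal S}\simeq\ln Q-(4\ln Q+2)/Q .
\label{LI}
\ee
They conjectured that $\Delta{\cal S}$ vanishes as $\exp[-A(Q-4)^{-1/2}]$ for $Q\to4^+$. We know of no later work that improves on these results.

For other integrable chains, half-chain spectra have been obtained from corner transfer matrices \cite{baxter,nishino,pkl}. Examples are the XXZ chain \cite{pkl,cc}, its higher-spin versions \cite{weston} and restricted height models \cite{rsos}. These calculations take for granted that corner transfer matrices have a suitable thermodynamic limit. Their algebraic form is the vertex operator method of Refs.~\cite{dfjmn,jmmn,jm}. Couvreur, Jacobsen and Saleur \cite{cjs}, working on critical chains, related the entanglement of Potts spins to a quantum-group trace in the XXZ representation.

In this paper we combine the last two ideas to calculate the entanglement spectra of both coexisting Potts phases. For the jump we obtain
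\be
\boxed{\;\Delta{\cal S}=\Big(1-\frac b2\Big)\ln Q+b\,\mu\,\tau,\qquad
\tau=\prod_{n=1}^\infty\tanh^2n\mu,\qquad \sqrt Q=2\cosh\mu .\;}
\label{main}
\ee

Section~\ref{sec:model} defines the model and the limits to be taken. The two ground states are constructed in Sec.~\ref{sec:vo}, where their energy and the latent heat are calculated. The entropies are obtained in Sec.~\ref{sec:ent} and discussed in Sec.~\ref{sec:disc}. The Appendix proves the convergence of finite chains to these states.

\section{Quantum Potts model}
\label{sec:model}

Let $Q\ge5$ be an integer and $s_x=1,\dots,Q$. In the units of Ref.~\cite{li} the open chain has the Hamiltonian
\be
{\cal H}=-Q\sum_{x=1}^{L-1}\delta(s_x,s_{x+1})-h\sum_{x=1}^L\sum_{k=1}^{Q-1}{\cal M}_x^k
=-\sqrt Q\sum_x\big(e^{\rm B}_x+h\,e^{\rm F}_x\big)+hL ,
\ee
where ${\cal M}_x$ shifts $s_x$ cyclically. The bond and field terms are $e^{\rm B}_x=\sqrt Q\,\delta(s_x,s_{x+1})$ and $e^{\rm F}_x=\sqrt Q\,|+\rangle\langle+|_x$, with $|+\rangle=Q^{-1/2}\sum_s|s\rangle$. The transition is at $h=1$. We write
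\be
q=e^{-\mu},\qquad [n]=\frac{\sinh n\mu}{\sinh\mu},\qquad (z;p)=\prod_{n\ge0}(1-zp^n).
\ee

The bond and field terms generate a Temperley--Lieb algebra \cite{tl}. In its spin-$\frac12$ representation, ${\cal H}$ at $h=1$ becomes the XXZ antiferromagnet with anisotropy $\cosh\mu$. The ground-state energy of that chain \cite{yy} implies that every translation-invariant Potts state satisfies
\be
\langle e^{\rm F}+e^{\rm B}\rangle\le 2\sinh\mu\,\Big[1+4\sum_{n\ge1}\frac1{1+e^{2n\mu}}\Big].
\label{energy}
\ee
The latent heat, i.e., the jump of the $h$-derivative of the energy density, is $\Delta e=2\tau\sinh2\mu$ \cite{baxter,hamer}. We use this value only as a check.

For $h\ge1$ we consider the ground state $\psi_0$ of the open chain. For $h\le1$, let $\psi_a$ be the ground state with both end spins frozen to the colour $a=1,\dots,Q$. As in Ref.~\cite{li}, the ordered phase is represented by a colour-symmetric state, for which we take
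\be
\Psi=Q^{-1/2}(\psi_1+\dots+\psi_Q).
\label{cat}
\ee
The subsystem is either the left half ($b=1$) or a central block of $\ell$ sites ($b=2$). The jump $\Delta{\cal S}$ is the entropy of $\Psi$ for $h\to1^-$ minus that of $\psi_0$ for $h\to1^+$, with $L,\ell,L-\ell\to\infty$. We prove joint convergence, so the order of these limits is immaterial.

\section{The vertex operator method and results at the transition point}
\label{sec:vo}

\subsection{Vertex operators}

We use the conventions of Ref.~\cite{jmmn} for $U_q(\widehat{sl}_2)$, and call its generators $E_k,F_k,t_k$ ($k=0,1$). Let ${\cal V}_i$, $i=0,1$, be its irreducible level-one modules, with highest vectors $u_i$. The grading $D$ is normalized by $Du_i=(i/4)u_i$, and the character is \cite{fj}
\be
\Tr_{{\cal V}_i}t^Dy^{S^z}=\frac1{(t;t)}\sum_{m\in\mathbb Z+i/2}t^{m^2}y^m .
\label{char}
\ee
Hence the decomposition into spin-$j$ modules $V_j$ of the subalgebra $U_q(sl_2)$ is
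\be
{\cal V}_i=\bigoplus_{j=i/2,\,i/2+1,\dots}\Omega_j\otimes V_j,\qquad
\Tr_{\Omega_j}t^D=\frac{t^{j^2}-t^{(j+1)^2}}{(t;t)} .
\label{branch}
\ee

Let $V=V_{1/2}$ have the orthonormal basis $v_\pm$, and let $V(z)$ be the corresponding evaluation module. The singlet and the Temperley--Lieb generator are
\be
\cup=q^{-1/2}v_+\otimes v_--q^{1/2}v_-\otimes v_+,\qquad e=\cup\,\cup^\dagger .
\ee
The type I vertex operator $\Phi(z):{\cal V}_i\to{\cal V}_{1-i}\otimes V(z)$ is the intertwiner between these modules, unique up to a factor. Put $\gamma(z)=(q^2z;q^4)/(q^4z;q^4)$. We multiply the operator of Ref.~\cite{jmmn} by $\gamma(1)^{1/2}z^{(1-2i)/4}$, so that $\Phi(z)=z^D\Phi z^{-D}$ with $\Phi=\Phi(1)$. In a product, the operator acting first creates the rightmost factor $V$.

We need three published facts \cite{dfjmn,jmmn,jm}. They are identities between Fock-space operators, valid for $0<|q|<1$, and involve no assumption about a spin chain.

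(i) \emph{Inversion.} On ${\cal V}_i$,
\be
\Phi(z)\Phi(q^{-2}z)=(-1)^i\,1\otimes\cup,\qquad
(1\otimes\cup^\dagger)\,\Phi(q^{-2}z)\Phi(z)=(-1)^i .
\label{inv}
\ee
Matrix elements of $\Phi(z_1)\Phi(z_2)$ converge for $|z_2/z_1|<q^{-4}$.

(ii) \emph{Exchange.} $\Phi(z)\Phi(1)=\check R(z)\Phi(1)\Phi(z)$, where
\be
\check R(z)=r(z)\Big[1+\Big(\frac{1-q^2z}{z-q^2}-1\Big)\frac e{\sqrt Q}\Big],\qquad
r(z)=z^{1/2}\frac{\gamma(1/z)}{\gamma(z)} .
\label{exch}
\ee

(iii) \emph{Bosonization.} The $v_-$ component $\Phi_-$ raises $S^z$ by $\frac12$. Call a vector with $D=(S^z)^2$ extremal. Between extremal vectors of matching $S^z$, the product $\Phi_-(z_1)\cdots\Phi_-(z_n)$ is a nonzero monomial times $\prod_{k<l}\gamma(z_l/z_k)$.

To obtain Hilbert spaces, set $E_k^\dagger=q^{-1}F_kt_k$ and $t_k^\dagger=t_k$. This conjugation respects the coproduct and makes $V(z)$ unitary for $|z|=1$. The associated form on ${\cal V}_i$ is positive. Indeed, the Gram matrix of the $F$-monomials of a given weight is continuous for $0<q\le1$, has constant rank by Eq.~(\ref{char}), and is positive semidefinite at $q=1$ \cite{kac}. From now on ${\cal V}_i$ denotes the completion.

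For $|z|=1$, both $\Phi(z)^\dagger$ and $(-1)^i(1\otimes\cup^\dagger)(\Phi(q^{-2}z)\otimes1)$ intertwine ${\cal V}_{1-i}\otimes V(z)$ with ${\cal V}_i$. Both have the highest matrix element $\gamma(1)^{1/2}$ at $z=1$, so they coincide. Since $(1\otimes\cup^\dagger)(\cup\otimes1)=-1$, Eq.~(\ref{inv}) now says that \emph{$\Phi$ is unitary} and that
\be
\Phi\,\kappa=(\kappa\,\Phi^\dagger\otimes1)\,c,\qquad \kappa=q^{2D},\quad c=(-1)^i\,1\otimes\cup .
\label{cross}
\ee

\subsection{Transformation to Potts spins}

We translate intertwiners into Potts operators by the spin representation of Temperley--Lieb diagrams \cite{tl,jones}. It has two versions ${\cal P}_i$, which will give the disordered ($i=0$) and the ordered ($i=1$) phase.

Draw $V^{\otimes n}$ as $n$ strands separating regions $0,\dots,n$. Put a Potts spin in region $k$ whenever $k+i$ is odd. For $i=1$, freeze the spin in region $0$ to colour $1$. The Hilbert space of these spins is ${\cal P}_i(V^{\otimes n})$.

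Let $c_k$ insert $(-1)^k\cup$ in region $k$. If this region has no spin, ${\cal P}_i(c_k)$ creates one in the state $Q^{1/4}|+\rangle$. Otherwise it maps $|s\rangle$ to $Q^{1/4}|s,s\rangle$. In both pictures $c_k^\dagger c_k=\sqrt Q$, $c_{k\pm1}^\dagger c_k=1$, and distant insertions commute. Planar diagrams form a basis of the $U_q(sl_2)$ intertwiners between tensor powers. Therefore ${\cal P}_i$ extends to all such intertwiners and preserves products and adjoints.

Taking direct sums and summands extends ${\cal P}_i$ to every unitary module $X$ whose spins are all integer or all half-integer. Its effect is to replace each $V_j$ by $W_j={\cal P}_i(V_j)$ and to leave multiplicity spaces unchanged. If the spins of $X$ have $2j\equiv i\pmod2$, the rightmost region is empty, so
\be
{\cal P}_i(X\otimes V\otimes V)={\cal P}_i(X)\otimes\mathbb C^Q,\qquad
{\cal P}_i(f\otimes1\otimes1)={\cal P}_i(f)\otimes1 .
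\ee
With $X=V_j$ this gives $w_{j+1}=(Q-2)w_j-w_{j-1}$ for $w_j=\dim W_j$. The initial values are $w_0=1$, $w_1=Q-1$ for $i=0$, and $w_{1/2}=1$, $w_{3/2}=Q-2$ for $i=1$. The solution is the familiar multiplicity \cite{mult}
\be
w_j=Q^{-i/2}[2j+1].
\label{wj}
\ee

On ${\cal K}_i={\cal P}_i({\cal V}_i)$ we define a density matrix and a unitary map,
\be
\rho_i=\frac{\kappa^2}{\Tr_{{\cal K}_i}\kappa^2},\qquad
A={\cal P}_i(\Phi\Phi)=\sum_sA_s\otimes|s\rangle:\ {\cal K}_i\to{\cal K}_i\otimes\mathbb C^Q .
\ee
Applying Eq.~(\ref{cross}) twice produces two nested cups, whose Potts image is $\sum_s|s,s\rangle$. Thus
\be
A_s\kappa=\kappa A_s^\dagger .
\label{herm}
\ee
In particular $\sum_sA_s\rho_iA_s^\dagger=\rho_i$. For operators $O$ on $n$ consecutive sites, the formula
\be
\omega_i(O)=\Tr\big[\rho_i\,(A^n)^\dagger(1\otimes O)A^n\big]
\ee
therefore defines a translation-invariant state of the infinite Potts chain.

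\subsection{Ground-state energy and latent heat}

Let $f$ be a $U_q(sl_2)$ intertwiner of ${\cal V}_i$. By Eq.~(\ref{wj}), $\langle f\rangle_i\equiv\Tr\rho_i{\cal P}_i(f)$ equals $\Tr_q(\kappa^2f)/\Tr_q\kappa^2$, where the quantum trace $\Tr_q$ gives spin $j$ the weight $[2j+1]$. Equation~(\ref{cross}) gives
\be
\Phi\kappa^2\Phi^\dagger=(\kappa\Phi^\dagger\otimes1)\,e\,(\Phi\kappa\otimes1).
\ee
The quantum trace of $e$ over its last strand is the identity. Hence $Z=\Tr_q\kappa^2$ is the same for both modules, and
\be
\langle\Phi^\dagger(f\otimes1)\Phi\rangle_i=\langle f\rangle_{1-i}.
\label{shift}
\ee
A shift by one strand turns a field term into a bond term. Writing $\epsilon_i=\omega_i(e^{\rm F})$, we thus have
\be
\omega_i(e^{\rm B})=\epsilon_{1-i}.
\label{dual}
\ee

Let $D_n$ be the grading pulled back to ${\cal V}_i$ by $n$ vertex operators. For $|z|=1$ the exchange relation reads $z^{D_2}z^{-D_1}=\check R(z)z^{D_1}z^{-D_0}$. All $\langle D_n^2\rangle_i$ are finite by Eq.~(\ref{shift}), so we may average this relation and differentiate at $z=1$. With $d_i=\langle D\rangle_i$ the result is
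\be
2(d_i-d_{1-i})=r'(1)-\frac{\epsilon_i}{2\sinh\mu},\qquad
r'(1)=\frac12+2\sum_{n\ge1}\frac1{1+e^{2n\mu}} .
\label{boost}
\ee
The sum over $i$ shows that both states saturate Eq.~(\ref{energy}). \emph{They therefore minimize the energy density at $h=1$.} The difference gives $\epsilon_0-\epsilon_1=8(d_1-d_0)\sinh\mu$.

To evaluate $d_1-d_0$, sum Eq.~(\ref{branch}) by parts, using $[2j+1]-[2j-1]=q^{2j}+q^{-2j}$:
\be
\chi_i(t)\equiv\Tr_q t^D=\frac1{(t;t)}\sum_{m\in\mathbb Z+i/2}q^{2m}t^{m^2}.
\label{chi}
\ee
At $t=q^4$ the substitution $m\to-m-\frac12$ exchanges the two sums term by term, and it increases $m^2$ by $m+\frac14$. Hence
\be
4(d_1-d_0)=\frac{\sum_{m\in\mathbb Z}(4m+1)q^{4m^2+2m}}{\sum_{m\in\mathbb Z}q^{4m^2+2m}}
=\frac{\sum_{n\ge0}(-1)^n(2n+1)q^{n(n+1)}}{\sum_{n\ge0}q^{n(n+1)}}=\tau .
\label{dd}
\ee
In the last step the numerator is $(q^2;q^2)^3$ by Jacobi's identity, and the denominator is $(q^2;q^2)(-q^2;q^2)^2$ by that of Gauss. The latter also gives $Z=(-q^2;q^2)$. It follows that $\sqrt Q(\epsilon_0-\epsilon_1)=2\tau\sinh2\mu$, which is the known latent heat.

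\section{Entanglement entropy of the Potts chain}
\label{sec:ent}

\subsection{Solution for general values of $Q$}

The Appendix proves the following statement. \emph{In the limits of Sec.~\ref{sec:model}, the entanglement spectrum of $\psi_i$ ($i=0,1$) tends to the spectrum of $\rho_i$ for $b=1$, and to that of $\rho_i\otimes\rho_i$ for $b=2$. The entropy ${\cal S}$ and all ${\cal S}_\alpha$ with $\alpha>0$ converge as well. Replacing $\psi_1$ by $\Psi$ adds $\ln Q$ to each limit.}

By Eqs.~(\ref{wj}) and (\ref{chi}), the eigenvalues of $\rho_i$ and their multiplicities $g_n^{(i)}$ are
\be
\lambda^{(i)}_n=\frac{(1+q^2)^i}{(-q^2;q^2)}\,e^{-4\mu n},\qquad
\sum_{n\ge0}g_n^{(i)}t^n=Q^{-i/2}t^{-i/4}\chi_i(t).
\label{spectrum}
\ee
The two phases have the same level spacing $4\mu$, but different multiplicities:
\be
g^{(0)}_n=1,\ Q-1,\ Q,\ 2Q-1,\ Q^2-Q+1,\dots,\qquad
g^{(1)}_n=1,\ 1,\ Q-1,\ Q,\ 2Q-1,\dots
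\ee

The entropy of $\rho_i$ is ${\cal S}^{(i)}=\ln Z+4\mu d_i-(i/2)\ln Q$. From Eq.~(\ref{chi}) we have $-\partial_\mu\ln Z=4d_0+2\bar m$, where the mean of $m$ is $\bar m=(\tau-1)/4$ by Eq.~(\ref{dd}). Therefore
\begin{align}
{\cal S}^{(0)}&=\sum_{n\ge1}\Big[\ln(1+e^{-2n\mu})+\frac{2n\mu}{e^{2n\mu}+1}\Big]+\frac\mu2(1-\tau),\label{S0}\\
{\cal S}^{(1)}&={\cal S}^{(0)}+\mu\tau-\tfrac12\ln Q .\label{S1}
\end{align}
The subsystem has the entropy $b{\cal S}^{(0)}$ at $h=1^+$ and $\ln Q+b{\cal S}^{(1)}$ at $h=1^-$. Their difference is Eq.~(\ref{main}). In terms of the latent heat it reads
\be
\Delta{\cal S}=\Big(1-\frac b2\Big)\ln Q+\frac{b\,\mu}{2\sinh2\mu}\,\Delta e .
\label{clausius}
\ee
Since $\mu$ and each factor of $\tau$ increase with $Q$, the jump is positive and strictly increasing in both geometries.

\subsection{R\'enyi entropies}

We have $\Tr\rho_i^\alpha=Q^{i(\alpha-1)/2}\chi_i(q^{4\alpha})/Z^\alpha$. Poisson summation of Eq.~(\ref{chi}) then gives
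\be
\Delta{\cal S}_\alpha=\Big(1-\frac b2\Big)\ln Q+\frac b{\alpha-1}
\ln\frac{\theta_3(u,y)}{\theta_4(u,y)},\qquad u=\frac\pi{4\alpha},\quad y=e^{-\pi^2/(4\alpha\mu)},
\label{renyi}
\ee
where $\theta_{3,4}(u,y)=1+2\sum_{k\ge1}(\pm1)^ky^{k^2}\cos2ku$. The difference $\theta_3-\theta_4=2\theta_2(2u,y^4)$ has the sign of $\cos2u$, by the product formula for $\theta_2$. For a block the jump is thus positive when $\alpha>1/3$. It vanishes and changes sign exactly at $\alpha=1/3,1/5,1/7,\dots$, whatever the value of $Q$.

\subsection{Large-$Q$ limit}

Insert $\tau=1-4/Q-4/Q^2+O(Q^{-3})$ and $2\mu=\ln Q-2/Q-3/Q^2+O(Q^{-3})$ into Eq.~(\ref{main}). This gives
\be
\Delta{\cal S}=\ln Q-\frac b2\Big[\frac{4\ln Q+2}Q+\frac{4\ln Q-5}{Q^2}\Big]+O\Big(\frac{\ln Q}{Q^3}\Big).
\ee
For $b=2$ the first correction reproduces Eq.~(\ref{LI}). This is the appropriate comparison, because the expansion in Ref.~\cite{li} was made on a ring.

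\subsection{The limit $Q\to4^+$}

The multiplicities in Eq.~(\ref{spectrum}) are polynomials in $Q$. As in Ref.~\cite{li}, we may therefore treat $Q$ as a real parameter in the solution, and the limit $Q\to4^+$ is meant in this sense. Gauss's identity $\tau=\theta_4(0,q^2)^2$ and Poisson summation give
\be
\mu\tau=2\pi e^{-\pi^2/(4\mu)}\Big[\sum_{n\ge0}e^{-\pi^2n(n+1)/(2\mu)}\Big]^2 .
\ee
Since $2\sinh\mu=\sqrt{Q-4}$, we find
\be
\Delta{\cal S}-\Big(1-\frac b2\Big)\ln Q\simeq2\pi b\,\exp\Big[-\frac{\pi^2}{2\sqrt{Q-4}}\Big].
\ee
For $b=2$ this is the conjectured singularity, with $A=\pi^2/2$ and amplitude $4\pi$. For $b=1$ the jump does not vanish: it tends to $\ln2$. The entropies per contact point diverge as $\pi^2/(12\mu)$. With $\ln\xi\simeq\pi^2/\sqrt{Q-4}$ \cite{hamer,li}, this is $(c/6)\ln\xi$ for $c=1$.

\subsection{Comparison with DMRG results}

The closed formulas take the following values. The last column lists the half-chain estimates of Ref.~\cite{li}.
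\begin{center}
\begin{tabular}{c|cc|cc|c}
$Q$ & ${\cal S}^{(0)}$ & $\ln Q+{\cal S}^{(1)}$ & $\Delta{\cal S}$, $b=2$ & $\Delta{\cal S}$, $b=1$ & DMRG, $b=1$\\ \hline
5 & 1.585 & 2.427 & 0.075 & 0.842 & --\\
6 & 1.158 & 2.202 & 0.296 & 1.044 & 1.04(2)\\
8 & 0.836 & 2.258 & 0.765 & 1.422 & 1.64(8)
\end{tabular}
\end{center}
For $Q=6$ the estimate agrees with the exact value. For $Q=8$ it is too high by almost three times its quoted error.

At $Q=6$, Eq.~(\ref{LI}) gives $0.26$, far below the DMRG value, and Ref.~\cite{li} attributed this to higher orders in $1/Q$. The table shows that nearly all of the difference comes instead from the number of contact points.

\section{Discussion}
\label{sec:disc}

We have obtained the entanglement spectra on both sides of the first-order transition of the quantum Potts chain. The relation (\ref{clausius}) to the latent heat has a simple origin. The entanglement Hamiltonian is $4\mu D$, and by Eq.~(\ref{boost}) its second difference with respect to the position of the cut is the local energy. Moving the cut by one strand exchanges the two phases, so the alternating part of the energy fixes their entropy difference. The remaining term, $-\frac12\ln Q$ per cut, comes from the multiplicities (\ref{wj}). It cancels the $\ln Q$ of the symmetric superposition only when there are two cuts.

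On the ordered side we used the state (\ref{cat}). If the ground state of the open chain with unfrozen ends is used instead, with $L\to\infty$ taken first, the result for $b=2$ is unchanged. For $b=1$ the Appendix shows that the jump is then at least the value (\ref{main}), so it still exceeds $\frac12\ln Q$. We expect equality, but have not proved it.

Several related problems remain. One is the rounding of the jump in a finite ring, where the two phases mix. Another is the effect of a modified bond at the cut \cite{li}. The construction should also be useful for other massive Temperley--Lieb chains, such as the biquadratic spin-1 chain.

\appendix*
\section{Limit of finite chains}

\subsection{Mixing of the states $\omega_i$}

Translation by one site acts on bounded operators on ${\cal K}_i$ as the $*$-homomorphism ${\cal E}(X)=\sum_sA_s^\dagger XA_s$. We show that, in the weak-$*$ sense,
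\be
{\cal E}^n(X)\to\Tr(\rho_iX)\,1 .
\label{mix}
\ee

By Eq.~(\ref{herm}), ${\cal E}$ is symmetric for the scalar product $(Y,X)=\Tr(\rho_i^{1/2}Y^\dagger\rho_i^{1/2}X)$. Its orbits are bounded, so it is a self-adjoint contraction, and ${\cal E}^{2n}$ converges. The limit is a $\rho_i$-preserving conditional expectation onto the algebra ${\cal N}$ of fixed points of ${\cal E}^2$. These fixed points are the operators commuting with all $A_sA_{s'}$. It suffices to show that they are scalars.

By Takesaki's theorem \cite{takesaki}, the range of a conditional expectation that preserves a faithful normal state is invariant under the modular group. Here this group is $X\to z^DXz^{-D}$, $|z|=1$. So ${\cal N}$ commutes with every product $B$ of operators $z^DA_sA_{s'}z^{-D}$, and it is generated by elements of definite degree.

Let $X$ be such an element. Passing to $X^\dagger$ if necessary, assume that it does not lower $D$. The lowest vector $v$ of ${\cal K}_i$ is unique, so $\langle v|X=x\langle v|$ for some number $x$. Then $\langle v|B(X-x)=0$ for all $B$. It remains to show that the covectors $\langle v|B$ have no common null vector.

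Their common kernel is ${\cal P}_i(N)$, where $N\subset{\cal V}_i$ is the common kernel of the maps
\be
(\Pi\otimes1)\,\Phi(z_1)^4\cdots\Phi(z_n)^4,\qquad n\ge0,\quad|z_k|=1,
\ee
and $\Pi$ projects on the lowest eigenspace of $D$. The space $N$ is graded by $S^z$, and also by $D$, as one sees by rotating all $z_k$ together. Its weight vectors are mapped into $N$ by $F_0$ and $F_1$. This follows from the intertwining property, together with $\Pi F_0=0$ and $[\Pi,F_1]=0$. (Products on the unit circle are strong limits of radially ordered products, so this property and (iii) apply to them.)

Let $u^{(n)}$ be the extremal vector with $S^z=i/2-2n$. The Demazure modules, generated from the $u^{(n)}$ by $E_0$ and $E_1$, exhaust the weight vectors of ${\cal V}_i$ \cite{kashiwara}. A nonzero weight vector $w\in N$ would thus satisfy $\langle Eu^{(n)}|w\rangle\ne0$ for some $n$ and some monomial $E$. Then $E^\dagger w\in N$ would be a nonzero multiple of $u^{(n)}$. This is impossible, because $\langle u_i|\Phi_-^{4n}|u^{(n)}\rangle\ne0$ by (iii). Hence $N=0$, and Eq.~(\ref{mix}) follows.

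Equation~(\ref{mix}) shows that $\omega_i$ is mixing. It also determines the spectrum of a long block. The state of $n$ sites is purified by $A^n\rho_i^{1/2}$, regarded as a vector in ${\cal K}_i\otimes(\mathbb C^Q)^{\otimes n}\otimes\bar{\cal K}_i$. In this vector the expectation of $X\otimes1\otimes\bar Y$ is $(Y,{\cal E}^nX)$. So the density matrix of the two outer factors tends weakly to $\rho_i\otimes\bar\rho_i$, and hence also in trace norm. Thus \emph{the spectrum of a long block in $\omega_i$ tends to that of $\rho_i\otimes\rho_i$.}

\subsection{Space-time representation}

We use the standard random-cluster expansion of $e^{-t{\cal H}}$ \cite{fk,dlm}. Each site carries a time line. Lines are cut at rate $h$, neighbouring lines are bridged at rate $Q$, and one sums over the colourings that are constant on clusters. Dual clusters live on the intermediate lines, which are cut at bridges and joined at cuts.

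The law of the clusters increases stochastically when $h$ decreases. It increases with the domain for free boundary conditions, and decreases for wired ones. Let $\phi^0$ and $\phi^1$ be the free and wired laws on $\mathbb Z\times\mathbb R$ at $h=1$; duality exchanges them. Duminil-Copin, Li and Manolescu \cite{dlm} proved for $Q>4$ that $\phi^1$ has an infinite cluster and that, for some finite $\zeta$,
\be
\phi^0(\text{the cluster of the origin reaches distance }n)\le e^{-n/\zeta}.
\label{decay}
\ee
They also proved that the free and wired laws coincide for $h\ne1$.

A Gibbs measure $\nu$ is a law of coloured configurations on $\mathbb Z\times\mathbb R$ that has the above weights, at $h=1$, in every box. Insert a local operator $O$ into the path integral of a fixed box, and divide by the path integral without it. The ratio is a bounded function of the boundary trajectories, because the denominator is bounded below. Its mean defines $\nu(O)$.

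In a fixed box, all the laws we consider are dominated by one finite measure. Sequences of them therefore have subsequences that converge on all bounded local functions.

Let $\nu_0$ be $\phi^0$ with independently coloured clusters. Let $\nu_a$ be $\phi^1$ coloured in the same way, except that the infinite cluster has colour $a$. We use two standard observations.

(a) A Gibbs measure without infinite clusters is $\nu_0$. Indeed, conditioning on the clusters that leave a large box produces free boundary conditions far from the origin.

(b) The cluster law of a Gibbs measure is dominated by $\phi^1$, because prescribing boundary colours conditions the wired law on a decreasing event. If the cluster law equals $\phi^1$, the measure is a mixture of $\nu_1,\dots,\nu_Q$. Indeed, dual clusters are then finite, and one can condition on a distant surrounding circuit, which has a single colour.

Now take a local limit of $\psi_0$, far from the ends, as $h\to1^+$. It is a Gibbs measure whose cluster law is dominated by $\phi^0$, so it is $\nu_0$. A local limit of $\psi_1$ as $h\to1^-$ has a cluster law that dominates $\phi^1$, so it is a mixture of the $\nu_a$ with $a\ge1$. By the same domination its density of colour $1$ is at least that of $\nu_1$. Hence it is $\nu_1$.

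\subsection{Identification of $\omega_i$ with $\nu_i$}

We first represent $\omega_i$ by a Gibbs measure, adapting the usual tangent argument \cite{israel}. Take a ring at $h=1$ and inverse temperature $\beta$, and divide space-time into $R\times R$ boxes. Let $O$ be local and Hermitian. Add $-\lambda\sum_xO_x$ to ${\cal H}$, where $\lambda>0$ and the sum runs over the translates that avoid the dividing sites.

Given the trajectories on the dividing lines, the path integral factorizes. The perturbation multiplies each box by a factor of modulus at most $\exp(\lambda R^2m_R+C_R\lambda^2)$. Here $m_R$ is the supremum, over boundary conditions, of the real part of $R^{-2}\sum_x\int dt\,\langle O_x(t)\rangle$ in one box.

Letting $\beta,L\to\infty$, we see that the ground-state energy density drops by at most $\lambda m_R+C_R\lambda^2/R^2$. On the other hand, $\omega_i$ minimizes the unperturbed energy density. Using it as a trial state shows that the drop is at least $\lambda[\omega_i(O)-C/R]$. Let $\lambda\to0$ and then $R\to\infty$. This gives $\omega_i(O)\le\liminf m_R$.

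Average nearly maximizing box measures over the position of the origin, and pass to a subsequence. The limit is a Gibbs measure $\nu$, invariant under space and time translations, with $\omega_i(O)\le{\rm Re}\,\nu(O)$. The functionals ${\rm Re}\,\nu$ of invariant Gibbs measures form a compact convex set. By the Hahn--Banach theorem, a single such $\nu$ satisfies $\omega_i(O)={\rm Re}\,\nu(O)$ for all Hermitian local $O$.

\underline{The case $i=0$.} The state $\omega_0$ is mixing and, by construction, colour symmetric. So each colour has density $1/Q$ in almost every ergodic component of $\nu$. Finite clusters are coloured uniformly. Hence, in a given component, either no colour or every colour has an infinite cluster.

Suppose that every colour has one. With positive probability a large box then meets three infinite clusters of different colours. These are separated by three infinite dual arms that are not connected outside the box. Adding cuts and deleting bridges is compatible with any colouring, so with positive probability the arms are joined inside the box. Dual trifurcations then have positive density. This contradicts the counting argument of Burton and Keane \cite{bk}: their number in a large square is bounded by the number of dual crossings of its perimeter. Hence there is no infinite cluster, and $\omega_0=\nu_0$ by (a).

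\underline{The case $i=1$.} The densities of cuts and bridges are $\sqrt Q\,\nu(e^{\rm F})$ and $\sqrt Q\,\nu(e^{\rm B})$. By Eq.~(\ref{dual}) and the previous case, they are those of $\phi^0$ interchanged. By duality they are thus those of $\phi^1$. Stochastic domination with equal densities forces equality, so by (b) $\nu$ is a mixture of $\nu_1,\dots,\nu_Q$. These have different colour densities and $\omega_1$ is mixing, so only one of them occurs. Since $\omega_1$ is symmetric in the colours $2,\dots,Q$, it is $\nu_1$.

\subsection{Uniform gap and convergence of the entropies}

Local convergence alone does not control the entropy of a half chain. We therefore show that $\psi_0$ and $\psi_1$, which are unique by the Perron--Frobenius theorem, have a gap of at least $1/\zeta$.

For $\psi_0$, consider the free strip of width $L$ with $h\ge1$. Let ${\cal C}$ be the half strip of negative times, together with all clusters that meet it. By Eq.~(\ref{decay}), ${\cal C}$ reaches time $t$ with probability $p_t\le Le^{-t/\zeta}$.

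Let $G$ be an increasing function of the partition of the $L$ points at time $t$ into clusters. Given ${\cal C}$, the remainder has the free law in a smaller domain. So $\langle G|{\cal C}\rangle\le\langle G\rangle$ unless ${\cal C}$ reaches time $t$. The difference of the two sides has mean zero, and its mean absolute value is therefore at most $4\|G\|p_t$.

Every function of the partition is a difference of increasing ones, and clusters outside ${\cal C}$ are coloured independently. Thus any two functions of the spins at times $0$ and $t$ have a covariance $O(e^{-t/\zeta})$, with an $L$-dependent constant. Since $\psi_0$ is positive, diagonal operators generate the whole Hilbert space from it, and the bound on the gap follows.

For $\psi_1$ and $h\le1$, define ${\cal C}$ with dual clusters. It is bounded above by a path of colour $1$, and the remainder is wired. The same argument applies with the inequality reversed.

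We now use two theorems on nearest-neighbour chains with bounded interactions and a unique, uniformly gapped ground state.
\begin{itemize}
\item For every $\alpha>0$, the entropy ${\cal S}_\alpha$ across any cut is bounded uniformly in $L$ \cite{renyi}. So the weight beyond the $k$ largest Schmidt eigenvalues decays uniformly, faster than any power of $k$.
\item Connected correlations of operators of unit norm, supported on opposite sides of an interval of $n$ sites, are exponentially small in $n$. The bound does not depend on the sizes of the supports \cite{cluster}.
\end{itemize}

Cut the chain at $x$ and $x+n$ into a left part, a block and a right part. Project each outer part on its $k$ leading Schmidt vectors. By the first theorem, the error is uniformly small for large $k$. By the second, the remaining $k^4$ matrix elements of the joint outer density matrix factorize as $n\to\infty$. That density matrix has the same nonzero spectrum as the block, and its weight beyond $k^2$ eigenvalues is at most the sum of the two tails. Writing $M_x$ for $\Tr\rho^\alpha$ across the cut $x$, we obtain
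\be
\Tr\rho_{\rm block}^\alpha-M_xM_{x+n}\to0\qquad(n\to\infty),
\label{factor}
\ee
uniformly in $L$, $x$ and $h$ near $1$.

At fixed $n$, a block far from the ends converges to a block of $\omega_i$. As $n\to\infty$, the $\alpha$-th moment of the latter tends to $(\Tr\rho_i^\alpha)^2$, by Sec.~1 of this Appendix and the uniform tails. Apply this to the three products in
\be
M_x^2=\frac{(M_xM_{x+n})(M_xM_{x+2n})}{M_{x+n}M_{x+2n}} .
\ee
It follows that $M_x\to\Tr\rho_i^\alpha$ for every $\alpha>0$, whenever the cut recedes from both ends. Together with the uniform tails, this gives the convergence of the spectrum and of ${\cal S}$ for $b=1$. Equation~(\ref{factor}) then gives it for $b=2$.

Finally consider $\Psi$. For $b=1$ the frozen spins make its $Q$ terms orthogonal on both sides of the cut, which adds exactly $\ln Q$. For $b=2$ the block is in the equal mixture of the $Q$ reduced states. These become orthogonal, because the majority colour of a long sub-block identifies $a$ with a probability tending to one. Again $\ln Q$ is added. This proves the statement at the beginning of Sec.~\ref{sec:ent}.

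\subsection{Unfrozen ends in the ordered phase}

For fixed $h<1$ the free and wired laws coincide. The open chain with unfrozen ends therefore has the same local limit as $\Psi$ when $L\to\infty$, which settles $b=2$. As $h\to1^-$, this local limit tends to $Q^{-1}\sum_{a\ge1}\nu_a$.

For $b=1$, measure the majority colour $a$ in a long block of the right half. The entropy of the left half is its mean conditional entropy plus the Holevo information about $a$. The latter tends to $\ln Q$, since $a$ can also be read off from the left half.

Each conditional state is pure. Its half-chain entropy is thus at least half the mutual information between the two blocks of $n$ sites adjoining the cut. Let the measured block become long, and then let $n\to\infty$. The bound tends to $\frac12(2+2-2){\cal S}^{(1)}={\cal S}^{(1)}$. Hence the lower limit of the half-chain entropy is at least $\ln Q+{\cal S}^{(1)}$, as claimed in Sec.~\ref{sec:disc}.

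\end{document}
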